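\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Selling Complements in Networks:\\ Collapse, Randomization and Price Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study price competition among sellers of perfect complements when different buyers need different bundles. Two such sellers always have a pure Nash equilibrium with trade. We show that with three sellers every pure equilibrium may have no trade at all. The same happens in simple graphs with one buyer per edge. Thus the price of stability of networks of complements is infinite, and the convergence conjecture of Babaioff, Blumrosen and Nisan is false.

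We then prove two general positive results. Every market, with any number of sellers and arbitrary bundles, has a mixed equilibrium with trade. Best response dynamics in random order, whether or not they converge, earn the revenue that was previously guaranteed only at non-malicious equilibria. In some markets the resulting price cycles are exponentially better than every correlated equilibrium.
\end{abstract}

\section{Introduction}

This paper concerns a pricing game among firms that each sell a single good. Every buyer needs one particular bundle of goods, such as the patents covering a product, and buys it if the sum of the prices is at most her value. A seller has no costs and must quote the same price to all of its buyers.

With two sellers and one bundle this is Cournot's model of complementary monopolies \cite{Cournot}. The game always has \emph{trivial} equilibria, in which all prices are so high that no single seller can create a sale. Babaioff, Blumrosen and Nisan \cite{BBN17} proved that for every discrete demand curve there is also a non-trivial pure equilibrium. They gave tight bounds on the quality of the best equilibrium, and showed that best response dynamics can end at a far worse one.

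Most goods, however, belong to several bundles. In \cite{BBN16} the same authors placed the sellers on the vertices of a graph, with one buyer on each edge. They called an equilibrium \emph{non-malicious} if every seller who earns nothing posts the price zero. In a graph of arboricity $w$ and maximum degree $d$, they showed that such an equilibrium collects a $\frac{1}{2(w+1+\ln d)}$ fraction of the optimal welfare as revenue. They proved that non-malicious equilibria exist in trees. On the basis of simulations they conjectured that in every graph, non-malicious best response dynamics reach an equilibrium in polynomially many steps. The basic questions thus remained open for general markets: \emph{Is there always an equilibrium with trade? How good is the best one? What do best response dynamics achieve?}

Our first result is that the market can collapse completely.

\begin{theorem}\label{thm:intro-pure}
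The following statements hold.
\begin{itemize}
\item There is a market with three sellers, and demand for two pairs of goods, in which every pure Nash equilibrium is trivial.
\item There is a simple graph with one buyer per edge in which every pure Nash equilibrium is trivial. On this graph non-malicious best response dynamics never converge, whatever the initial prices and the order of moves.
\item For simple graphs, deciding whether a non-trivial pure equilibrium exists is NP-complete, and deciding whether round-robin best response dynamics converge is PSPACE-complete.
\end{itemize}
\end{theorem}

The conjecture therefore fails even if we may choose the starting point and the order, and wait arbitrarily long. The price of stability on graphs, for which \cite{BBN16} proved a lower bound of $\Omega(\sqrt{\log d})$, is infinite. The main difficulty in the proof is that a seller who earns nothing may post any price, and can thereby switch off an unstable part of the market. We build a graph in which one sale, anywhere, switches the unstable part on.

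Randomization restores trade in every market. Standard existence theorems do not show this, since a trivial equilibrium already satisfies their conclusion.

\begin{theorem}\label{thm:intro-mixed}
Every market has a mixed Nash equilibrium with positive revenue. If bundles have size at most $k$ and all values are within a factor $\lambda$ of each other, then in this equilibrium some buyer is served with probability at least $(12k^3\lambda)^{-k}$.
\end{theorem}

We smooth the demand and take an equilibrium of the smooth game. Its first-order conditions, summed over all sellers, show that sales cannot all come from the rare events in which some seller prices unusually low. The estimate is uniform in the smoothing and so survives in the limit.

We next return to the dynamics. The conjecture would have made the revenue bound of \cite{BBN16} valid for the outcome of best responses in every graph. We show that this consequence holds on average, without convergence.

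\begin{theorem}\label{thm:intro-dyn}
Let the sellers best respond non-maliciously in random order, from any initial prices.
\begin{itemize}
\item In every graph of arboricity $w$ and maximum degree $d$, the expected long-run average revenue is at least a $\frac{1}{2(w+1+\ln d)}$ fraction of the optimal welfare. Up to a constant factor, this holds at every moment after each seller has made one move in expectation.
\item There are three-seller markets $\M_n$ in which the expected long-run average revenue is an $\Omega(1/n)$ fraction of the optimal welfare, while every mixed or correlated equilibrium obtains only a $2^{-\Omega(n)}$ fraction of it.
\end{itemize}
\end{theorem}

So in a network the dynamics can do much better than the best equilibrium. The bound in Theorem~\ref{thm:intro-mixed} is weak as an efficiency guarantee, and we leave the following question unanswered.

\vspace{0.1in}
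\noindent
{\bf Open Problem:} \emph{Is the price of stability of mixed equilibria on graphs bounded by a function of the maximum degree?}
\vspace{0.1in}

\noindent\textbf{More related work.}
Amir and Gama \cite{AG25} study existence and uniqueness when all sellers contribute to one bundle. Chawla and Roughgarden \cite{CR08} and Anshelevich and Sekar \cite{AS15} study sellers who own the edges of a network and buyers who purchase paths. The latter paper proves existence for a single source and sink under an elasticity condition. Pure equilibria are known to fail once a complement has a substitute \cite{CNY07}. Our examples have no substitutes, capacities or costs. For networks of substitutes \cite{BLN13}, Hajiaghayi and Shin \cite{HS26} prove PPAD-hardness. Like Section~\ref{sec:graphs} below, their reduction uses anchor sellers to confine other sellers to two prices, although the mechanism is different.

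Smoothing a game of this kind goes back to Nash's demand game \cite{Nash53}, and our passage to the limit is in the style of Dasgupta and Maskin \cite{DM86}. Jackson and Swinkels \cite{JS05} address the analogous problem of finding equilibria with trade in double auctions. The quality of non-convergent best responses was studied by Goemans, Mirrokni and Vetta \cite{GMV05}, and in a different pricing game by Babaioff, Paes Leme and Sivan \cite{BPS15}. Kleinberg, Ligett, Piliouras and Tardos \cite{KLPT11} constructed a game in which cycling learning dynamics outperform Nash equilibrium.

\vspace{2mm}
Section~\ref{sec:model} presents the model. Sections~\ref{sec:pure} and~\ref{sec:mixed} treat pure and mixed equilibria. Section~\ref{sec:dyn} analyzes the dynamics, and Section~\ref{sec:quality} compares them with the best equilibrium.

\section{Model and Preliminaries}\label{sec:model}

A \emph{market} has finitely many sellers and finitely many buyer types. Type $e$ has a nonempty bundle $B_e$ of sellers, a value $v_e>0$ and a mass $m_e>0$. We write $e\ni i$ for $i\in B_e$, and assume that every seller belongs to some bundle. Seller $i$ posts a price $p_i\ge 0$. Type $e$ faces the total price $P_e=\sum_{i\in B_e}p_i$ and buys if $P_e\le v_e$. The revenue of seller $i$ is
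\[
u_i(p)=p_i\sum_{e\ni i}m_e\one\{P_e\le v_e\}.
\]
The total revenue is $\Rev=\sum_i u_i$. The welfare is $\sum_e m_ev_e\one\{P_e\le v_e\}$, which lies between $\Rev$ and the optimal welfare $\OPT=\sum_e m_ev_e$.

The types that want a given bundle can equally be described by a step demand function $\D(t)$, the mass of those with value at least $t$. The model of \cite{BBN17} is the case of a single bundle of size two. A \emph{graph} is a market in which all bundles have size two and all masses are $1$. Its buyers are edges, and it is \emph{simple} if no two of them want the same pair.

\vspace{2mm}
\noindent\textbf{Strategies and Equilibria:}
A pure Nash equilibrium is a price vector at which every seller maximizes its revenue given the other prices. A correlated equilibrium is a distribution over price vectors under which no seller gains in expectation by replacing $p_i$ with a measurable function of $p_i$. A mixed Nash equilibrium is a correlated equilibrium with independent prices. An equilibrium is \emph{non-trivial} if some type buys with positive probability.

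\vspace{2mm}
\noindent\textbf{Dynamics:}
Sellers move one at a time, each infinitely often, and the mover posts a best response. As in \cite{BBN16,BBN17} the dynamics are \emph{non-malicious}: a mover who cannot earn anything posts zero. The dynamics \emph{converge} if the prices eventually stop changing.

\subsection{Basic Equilibrium Properties}

The \emph{slack} of seller $i$ on $e\ni i$ is $s_{ie}=v_e-\sum_{j\in B_e\setminus\{i\}}p_j$, the highest price at which $i$ sells to $e$. A seller with a positive slack can earn a positive revenue, and each of its best responses equals one of its slacks. We use the following consequences.

\begin{observation}\label{obs:slack}
In a pure equilibrium, a seller who has a positive slack sells to some buyer.
\end{observation}

\begin{observation}\label{obs:rest}
If all pure equilibria of a market are trivial, then it has no non-malicious equilibrium, and best response dynamics never converge.\footnote{One may instead let a seller move only when it strictly gains. Then there is trade after every move, so the dynamics go on forever unless they start at a trivial equilibrium.}
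\end{observation}
\begin{proof}
Convergent dynamics end at a non-malicious equilibrium. If nothing were sold there, all prices would be zero, and then every type would buy.
\end{proof}

\section{Non-Existence of Non-Trivial Pure Equilibria}\label{sec:pure}

\subsection{Three Sellers}\label{sec:three}

We define a market $\M_n$ for every $n\ge3$. The case $n=3$ is enough here, and larger $n$ will be used in Section~\ref{sec:quality}. There are a left, a middle and a right seller, with prices $x$, $y$ and $z$. Put $\Lambda=5000\cdot 2^n$ and
\[
R_j=5\cdot(3/2)^j,\qquad v_j=\Lambda^{n+1-j},\qquad d_j=R_j/v_j\qquad (1\le j\le n).
\]
The \emph{right market} is for the bundle of the middle and right goods. Its demand at total price $t\le v_1$ is $d_j$, where $j$ is the largest index with $t\le v_j$, and it is zero above $v_1$. This curve is modeled on the exponential lower bound of \cite{BBN17}. The \emph{left market} is for the bundle of the left and middle goods, and has demand
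\[
\D_L(t)=\begin{cases}1 & t\le 10,\\ 2^{10-\lceil t\rceil} & 10<t\le 2v_1,\\ 0& t>2v_1.\end{cases}
\]

\begin{theorem}\label{thm:three}
Every pure Nash equilibrium of $\M_n$ is trivial.
\end{theorem}

The middle and right sellers drive their total price up one level at a time. When too little revenue remains, the middle seller drops its price in order to serve the left market, and the climb starts again. The thin tail of $\D_L$ stops the left seller from blocking this retreat.

The parameters satisfy $d_n\le 0.001$ and $v_jd_{j-1}\le 0.001$ for $2\le j\le n$. Hence, for such $j$:
\begin{equation}\label{eq:climb}
\parbox{0.85\textwidth}{if one seller in the right market has price at most $v_j$, then the other earns at least $R_{j-1}-0.001$ by posting $v_{j-1}-v_j$.}
\end{equation}

\begin{lemma}\label{lem:three}
Best responses in $\M_n$ have the following properties.
\begin{enumerate}
\item[(a)] If $y\le10$, the right seller's only best response is $v_n-y$, and it earns at least $R_n-0.01$.
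\item[(b)] If $10<y<2v_1$, every best response of the left seller is at most $2$.
\item[(c)] If $x\le2$ and $y>10$ is a best response to $(x,z)$, then $v_j/2<y\le y+z\le v_j$ for some $j\ge2$.
\item[(d)] If $v_j/2<y\le v_j$ with $j\ge2$, every best response of the right seller exceeds $v_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The price $v_n-y$ earns $R_n-yd_n\ge R_n-0.01$. A lower price sells the same quantity, and a higher price earns at most $R_{n-1}$.

(b) A best response has positive revenue. If it were some $x>2$, lowering it by $1$ would double the demand, and $2(x-1)>x$.

(c) The middle seller earns at least $8$, since it could post $8$. Its revenue from the left market is at most $\lceil y\rceil 2^{10-\lceil y\rceil}$. This is at most $5.5$, and it is at most $0.1$ when $y>100$. For $y\le100$ the right market adds at most $100d_n\le0.1$, which is not enough. So $y>100$, and the right market pays the middle seller at least $7.9>R_1$. It follows that the largest $j$ with $y+z\le v_j$ exists and is at least $2$. By \eqref{eq:climb},
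$yd_j+0.1\ge\frac23R_j-0.001$. Since $R_j>11$, this gives $yd_j>R_j/2$, that is, $y>v_j/2$.

(d) A price $z\le v_j-y$ earns $zd_j<R_j/2$. A price in $(v_j-y,v_j]$ earns at most $v_jd_{j-1}\le0.001$. Both amounts are smaller than the one in \eqref{eq:climb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that $(x,y,z)$ is a non-trivial equilibrium. If $y\le10$, then $z\le v_n$ by (a). The middle seller earns at most $10.01$, while \eqref{eq:climb} offers it $R_{n-1}-0.001>11$. So $y>10$.

If $y<2v_1$, then $x\le2$ by (b). Otherwise trade requires $y=2v_1$ and $x=0$. In both cases (c) gives an index $j\ge2$ with $v_j/2<y\le v_j$ and $z\le v_j$. This contradicts (d).
\end{proof}

\subsection{Simple Graphs}\label{sec:graphs}

The market $\M_n$ has many buyers for each bundle. We now obtain the same collapse with one buyer per bundle, which is the setting of the conjecture. A \emph{kernel} of a loopless directed graph is a set of vertices that contains a vertex if and only if it contains none of that vertex's in-neighbors.

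\begin{theorem}\label{thm:kernel}
From a nonempty loopless directed graph $\Gamma$ one can construct in polynomial time a simple graph $G(\Gamma)$, with polynomially bounded integer values, for which the following are equivalent: (i) $\Gamma$ has a kernel; (ii) $G(\Gamma)$ has a non-malicious pure equilibrium; (iii) $G(\Gamma)$ has a non-trivial pure equilibrium.
\end{theorem}

Let $\deg(b)$ be the number of arcs entering or leaving the vertex $b$, and let $\Delta=\max\{2,\max_b\deg(b)\}$. Put
\[
K=10\Delta+1,\qquad M=(11K+1)/2,\qquad \eta=1/(4M).
\]
All values will be multiples of $\eta$, and dividing by $\eta$ makes them integers. The sellers form a \emph{core}, which simulates $\Gamma$, and a \emph{frame}, which contains $M$ \emph{anchors} $A_1,\dots,A_M$.

\vspace{2mm}
\noindent\textbf{The Core:}
There is a seller $X_b$ for each vertex $b$ and a seller $Y_{ab}$ for each arc $(a,b)$.
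\begin{itemize}
\item $X_b$ has edges of value $11$ to $A_1,\dots,A_K$, and of value $2$ to $A_{K+1},\dots,A_{M-\deg(b)}$.
\item $Y_{ab}$ has edges of value $7$ to $A_1,\dots,A_K$, and of value $2$ to $A_{K+1},\dots,A_{(7K+1)/2}$.
\item $Y_{ab}$ has an edge of value $9$ to $X_a$, and an edge of value $4$ to $X_b$.
\end{itemize}
Let $h=11$ for the $X$-sellers and $h=7$ for the $Y$-sellers. A core seller is \emph{low} if its price is in $[0,2]$ and \emph{high} if its price is in $(h-1,h]$. When the anchors are cheap, the core sellers behave as logical gates. The calculation is in Appendix~\ref{app:core}.

\begin{lemma}\label{lem:core}
Suppose that all anchors have price at most $3\eta$.
\begin{enumerate}
\item[(a)] Every best response of a core seller is low or high.
\item[(b)] Suppose also that all core sellers are low or high. A best response of $Y_{ab}$ is high if and only if $X_a$ is low. A best response of $X_b$ is low if and only if $Y_{ab}$ is low for every arc $(a,b)$.
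\item[(c)] If in addition all anchors have price $\eta$, the best response is unique, and equals $2-\eta$ or $h-\eta$.
\end{enumerate}
\end{lemma}

\noindent\textbf{The Frame:}
Let $c_t=(2^t+1)\eta$ for $t\ge0$, and let $T$ be the least index with $c_T>11$. Besides the anchors, the frame contains the following sellers.
\begin{itemize}
\item There are \emph{ladder} sellers $L_1,\dots,L_T$. Seller $L_t$ has an edge of value $c_t$ to every anchor and to every $L_{t'}$ with $t'>t$.
\item Let $N$ be the least integer for which $N\eta$ exceeds the total value of all edges defined so far. Each anchor gets $N$ \emph{helpers} of its own. A helper has an edge of value $c_1=3\eta$ to its own anchor, and an edge of value $c_0=2\eta$ to every other frame seller, including the other helpers.
\end{itemize}
The graph is simple and has polynomial size. The next lemma is the key step: a sale anywhere travels down the ladder until it forces all anchors to be cheap.

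\begin{lemma}[Ignition Lemma]\label{lem:ignite}
In every non-trivial pure equilibrium of $G(\Gamma)$, all anchors have price at most $3\eta$.
\end{lemma}
\begin{proof}
We apply Observation~\ref{obs:slack} repeatedly. First, some edge inside the frame is sold. Indeed, if an edge inside the core is sold, then some $X_b$ has price at most $9$, so $A_1$ has a positive slack and sells. If an edge between an anchor and the core is sold, then that anchor has price at most $11<c_T$, so $L_T$ sells. All edges of $L_T$ are inside the frame.

Take a sold edge inside the frame with the least value $c_t$. One of its endpoints, say $g$, has price at most $c_t/2$. Suppose that $t\ge2$. Then $g$ is an anchor or some $L_{t'}$ with $t'\ge t$, so it has an edge of value $c_{t-1}>c_t/2$ to $L_{t-1}$. Thus $L_{t-1}$ sells. All of its edges have value at most $c_{t-1}$, contradicting the choice of $t$. Hence $t\le1$, and the price of $g$ is below $2\eta$.

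Now suppose that an anchor $A$ has price above $3\eta$. It sells on no edge to a helper, so it earns less than $N\eta$. Each helper of $A$, other than $g$ itself, has a positive slack on its edge to $g$ and therefore sells. The sale is not on its edge to $A$, so it is on an edge of value $2\eta$. Thus all $N$ helpers of $A$ have price at most $2\eta$. But then $A$ could earn $N\eta$ by posting $\eta$.
\end{proof}

\begin{lemma}\label{lem:frame}
If all frame sellers post $\eta$ and all core prices are multiples of $\eta$, then $\eta$ is the unique best response of every frame seller.
\end{lemma}
\begin{proof}
All slacks are multiples of $\eta$, so a price below $\eta$ is strictly worse than $\eta$. At the price $\eta$ an anchor or a ladder seller sells on its edges to all helpers, and earns at least $MN\eta$. At a higher price it earns at most $2N\eta$ from those edges and less than $N\eta$ from the rest. A helper earns at least $M\eta$ at the price $\eta$, and at most $2\eta$ at a higher price. Since $M>3$, the lemma follows.
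\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Given a kernel, let the frame post $\eta$. Make $X_a$ low and all $Y_{ab}$ high when $a$ is in the kernel, and do the opposite otherwise, using the prices $2-\eta$ and $h-\eta$. By Lemmas~\ref{lem:core} and~\ref{lem:frame} this is an equilibrium, and every seller has positive revenue. So (i) implies (ii). We saw in Observation~\ref{obs:rest} that (ii) implies (iii). Finally, in a non-trivial equilibrium Lemmas~\ref{lem:ignite} and~\ref{lem:core} show that $X_b$ is low exactly when $X_a$ is high for every arc $(a,b)$. So the vertices whose sellers are low form a kernel.
\end{proof}

A directed triangle has no kernel, and deciding whether a kernel exists is NP-complete (Chv\'atal; see \cite[problem GT57]{GJ79}). Membership of our problems in NP is checked in Appendix~\ref{app:complexity}. Together with Observation~\ref{obs:rest}, this gives the following.

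\begin{corollary}\label{cor:collapse}
If $\Gamma$ is a directed triangle, then all pure equilibria of $G(\Gamma)$ have zero welfare, and best response dynamics on it never converge. For simple graphs it is NP-complete to decide whether a non-trivial pure equilibrium exists, and likewise for a non-malicious one.
\end{corollary}

The prices do not converge asymptotically either. Every posted price is zero or a slack, so it is bounded and congruent modulo $\eta$ to zero or to plus or minus an initial price. Only finitely many price vectors can therefore occur.

\section{Existence of Non-Trivial Mixed Equilibria}\label{sec:mixed}

We now consider an arbitrary market. Let $k$ be the largest size of a bundle, let $\lambda=v_{\max}/v_{\min}$ be the ratio of the largest value to the smallest, and put $\theta=1/(12k^3\lambda)$.

\begin{theorem}\label{thm:mixed}
Every market has a mixed Nash equilibrium in which some type $e$ buys with probability at least $\theta^k$, and the expected revenue is at least $\theta^{k+1}m_ev_{\max}$.
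\end{theorem}

Scale the values so that $v_{\max}=1$. For an integer $r>4k$, the \emph{smooth game} has prices in $[0,1]$, and in it type $e$ buys the fraction $\phi_e(P_e)$ of its mass, where
\[
\phi_e(s)=\frac1{1+(s/v_e)^r}.
\]
Write $\psi_e=-\phi_e'$, so that $s\psi_e(s)=r\phi_e(s)(1-\phi_e(s))$. We need two inequalities:
\begin{align}
\phi_e(s)&\le \tfrac2r\, s\psi_e(s) &&\text{for } s\ge v_e,\label{eq:tail}\\
\psi_e(s)&\le \lambda\bigl(2s\psi_e(s)+\phi_e(s)\bigr)&&\text{for } s\ge0.\label{eq:psi}
\end{align}
The first holds because $\phi_e(s)\le\frac12$ for $s\ge v_e$. The second is immediate for $s\ge v_e/2$, since $v_e\ge1/\lambda$. For $s<v_e/2$ we have $\psi_e(s)=\frac r{v_e}(s/v_e)^{r-1}\phi_e(s)^2\le\lambda r2^{1-r}\phi_e(s)\le\lambda\phi_e(s)$.

By Glicksberg's theorem \cite{Gli52}, a game with finitely many players, compact metric strategy spaces and continuous payoffs has a mixed equilibrium. So the smooth game has one. The next lemma bounds its trade independently of $r$.

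\begin{lemma}\label{lem:smooth}
In every mixed equilibrium of the smooth game there is a type $e$ such that $\Pr[P_e\le v_e]\ge\theta^k$ and the expected total revenue is at least $\theta^{k+1}m_e$.
\end{lemma}
\begin{proof}
Let $q_i(x)$ be the expected quantity that $i$ sells if it posts $x$, and let $U_i=\max_{x\in[0,1]}xq_i(x)>0$ be its equilibrium revenue. The function $q_i$ is continuously differentiable. If $p_i=1$, then $v_e\le P_e\le k$ for all $e\ni i$, and \eqref{eq:tail} gives $\phi_e(P_e)<\psi_e(P_e)$. So $xq_i(x)$ has a negative derivative at $x=1$. The support of $p_i$ therefore consists of interior maximizers and is bounded away from zero. Almost surely,
\begin{equation}\label{eq:foc}
q_i(p_i)=-p_i\,q_i'(p_i)=U_i/p_i .
\end{equation}

Let $S=\sum_em_e\E[\phi_e(P_e)]>0$ be the expected mass of buyers served, and let $U=\sum_iU_i$. Each sale involves between $1$ and $k$ sellers, and prices are at most $1$. Taking expectations in \eqref{eq:foc} and summing over $i$, we get
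\begin{equation}\label{eq:first}
\max\{S,U\}\le\sum_i\E[q_i(p_i)]=\sum_em_e\E[P_e\psi_e(P_e)]\le kS .
\end{equation}
Dividing \eqref{eq:foc} by $p_i$ before summing, and then using \eqref{eq:psi} and \eqref{eq:first}, we get
\begin{equation}\label{eq:second}
\sum_iU_i\,\E[p_i^{-2}]=\sum_i\E[-q_i'(p_i)]\le k\sum_em_e\E[\psi_e(P_e)]\le k\lambda(2k+1)S\le3k^2\lambda S .
\end{equation}

Let $\tau_i$ be the least $x$ with $\Pr[p_i\le x]\ge\theta$. Call seller $i$ \emph{unusually cheap} if $p_i<\tau_i$, an event of probability at most $\theta$. By Cauchy--Schwarz, \eqref{eq:first} and \eqref{eq:second}, the expected mass of sales that involve an unusually cheap seller is at most
\[
\sum_i\E\Bigl[\frac{U_i}{p_i}\one\{p_i<\tau_i\}\Bigr]
\le(\theta U)^{1/2}\Bigl(\sum_iU_i\,\E[p_i^{-2}]\Bigr)^{1/2}
\le(3k^3\lambda\theta)^{1/2}S=\frac S2 .
\]
By \eqref{eq:tail} and \eqref{eq:first}, the expected mass of sales with $P_e\ge v_e$ is at most $2kS/r<S/2$. Some sales are thus of neither kind. That is, for some type $e$, with positive probability $P_e<v_e$ and $p_i\ge\tau_i$ for all $i\in B_e$. Hence $\sum_{i\in B_e}\tau_i<v_e$, and by independence
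\[
\Pr[P_e\le v_e]\ge\prod_{i\in B_e}\Pr[p_i\le\tau_i]\ge\theta^k .
\]

In particular $S\ge m_e\theta^k/2$. A second use of Cauchy--Schwarz gives $S\le\sum_i\E[U_i/p_i]\le(3k^2\lambda SU)^{1/2}$. Therefore $U\ge S/(3k^2\lambda)\ge\theta^{k+1}m_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
For each $r$ take an equilibrium $\sigma^r$ of the smooth game, with revenues $U_i^r$. Pass to a subsequence along which Lemma~\ref{lem:smooth} gives the same type $e^*$, and $\sigma^r$ converges weakly to a product distribution $\sigma$.

For $\gamma>0$ we have $\phi_e(s)\le\one\{s\le(1+\gamma)v_e\}+(1+\gamma)^{-r}$. The function $p_i\one\{P_e\le(1+\gamma)v_e\}$ is bounded and upper semicontinuous. Applying the portmanteau theorem and then letting $\gamma\to0$ gives
\begin{equation}\label{eq:limsup}
\limsup_r U_i^r\le\E_\sigma[u_i].
\end{equation}

Next fix a deviation $x\in(0,1]$, since other prices earn nothing, and let $0<\gamma<x/2$. Suppose that $i$ posts $x-2\gamma$ in the smooth game. On the open event $\{s_{ie}>x-\gamma\}$ the total price of $e$ is below $v_e-\gamma$, where $\phi_e\to1$ uniformly. Hence
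\[
\liminf_r U_i^r\ge(x-2\gamma)\sum_{e\ni i}m_e\Pr\nolimits_\sigma[s_{ie}>x-\gamma]\ge(x-2\gamma)\sum_{e\ni i}m_e\Pr\nolimits_\sigma[s_{ie}\ge x].
\]
As $\gamma\to0$ the right side tends to the revenue of $x$ against $\sigma$ in the original game. With \eqref{eq:limsup}, this shows that $\sigma$ is an equilibrium. The event $\{P_{e^*}\le v_{e^*}\}$ is closed, so it has probability at least $\theta^k$ under $\sigma$. The revenue bound follows from \eqref{eq:limsup}.
\end{proof}

\section{Best Response Dynamics}\label{sec:dyn}

We have seen that the dynamics may run forever. We first show that they still earn a high revenue, and then consider how hard it is to tell whether they stop.

\subsection{Quality of the Dynamics' Outcomes}

In the \emph{random-order dynamics} each seller has an independent Poisson clock of rate $1$, and moves when its clock rings. Each successive mover is thus uniformly random. Ties may be broken by any non-malicious rule that depends on the past. Let $p(t)$ and $\Rev(t)$ be the prices and the total revenue at time $t$.

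In this subsection all masses are $1$, and several buyers may want the same bundle. Bundles have size at most $k$, each seller has at most $d$ buyers, and $H_d=\sum_{j\le d}1/j\le1+\ln d$. For each buyer, designate one seller in her bundle as its \emph{head}. Let $w$ be such that every seller is a non-head member of the bundles of at most $w$ buyers. One can always take $w=d$. In a graph one can take $w$ to be the arboricity, by rooting each forest and making the parent the head of each edge.

\begin{theorem}\label{thm:dyn}
From any initial prices, the random-order dynamics satisfy
\[
\liminf_{T\to\infty}\frac1T\int_0^T\E[\Rev(t)]\,dt\ge\frac{\OPT}{k(w+H_d)},
\qquad
\E[\Rev(T)]\ge\frac{\OPT}{7^k(w+H_d)}\quad\text{for all }T\ge1.
\]
\end{theorem}

The equilibrium bound of \cite{BBN16} charges the value of each buyer to prices and slacks. We use the same kind of accounting, but charge each price to what its seller earned at the moment of posting it.

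\begin{proof}
Let $b_i(p)$ be the revenue of a best response of $i$ to $p$, and let $\beta(t)=\sum_i\E[b_i(p(t))]\le k\cdot\OPT$. The $j$-th largest slack of $i$ is at most $b_i/j$, so $\sum_{e\ni i}\max\{s_{ie},0\}\le H_db_i$. Also, a mover posts a price of at most $b_i$, because it either has a buyer or posts zero.

Fix $0<\delta\le t$, and let $I_j$ indicate that $j$ moves during $(t-\delta,t]$. A buyer $e$ with head $i$ satisfies, at time $t$,
\[
v_e\prod_{j\in B_e\setminus\{i\}}I_j\le\sum_{j\in B_e\setminus\{i\}}p_j(t)I_j+\max\{s_{ie},0\}.
\]
The clock of $j$ rings at rate $1$ independently of the past, and a ring at time $s$ is its last one up to $t$ with probability $e^{-(t-s)}$. So $\E[p_j(t)I_j]\le\int_{t-\delta}^te^{-(t-s)}\E[b_j(p(s))]\,ds$. Taking expectations and summing over buyers,
\begin{equation}\label{eq:cover}
(1-e^{-\delta})^{k-1}\OPT\le w\int_{t-\delta}^te^{-(t-s)}\beta(s)\,ds+H_d\,\beta(t).
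\end{equation}

When $i$ moves at time $s$, its buyers pay it $b_i$ in total. Each of them still makes the same payment at time $t$ if no seller in her bundle moves during $(s,t]$. Given the past, this has probability at least $e^{-k(t-s)}$. For a given seller and buyer at most one move is counted in this way. Hence
\begin{equation}\label{eq:persist}
\E[\Rev(t)]\ge\int_0^te^{-k(t-s)}\beta(s)\,ds .
\end{equation}

For the first bound, take $\delta=t$ and integrate both inequalities over $[0,T]$. From \eqref{eq:cover} we get $(w+H_d)\int_0^T\beta\ge T\cdot\OPT-O(1)$. From \eqref{eq:persist} we get $\int_0^T\E[\Rev]\ge\frac1k\int_0^T\beta-O(1)$. The error terms do not depend on $T$, and the bound follows.

For the second, take $\delta=\frac12$ and integrate \eqref{eq:cover} over $t\in[T-\frac12,T]$. This gives
\[
\tfrac12(1-e^{-1/2})^{k-1}\OPT\le(w+H_d)\int_{T-1}^T\beta\le(w+H_d)\,e^k\,\E[\Rev(T)],
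\]
where the last step is \eqref{eq:persist}. It remains to note that $e/7<1-e^{-1/2}<\frac12$.
\end{proof}

Both terms of $w+H_d$ are needed, as they are for non-malicious equilibria \cite{BBN16}.

\begin{example}
Let ties be broken in favor of the current price. In a clique of $q$ sellers with unit values, the dynamics stay put if one seller posts $0$ and the others post $1$. The revenue is then $2\,\OPT/q$, and the arboricity is $\lceil q/2\rceil$. In a star with values $1,\frac12,\dots,\frac1d$, they stay put if the center posts $1$ and the leaves post $0$. The revenue is then $\OPT/H_d$.
\end{example}

\subsection{Time to Convergence}

In \emph{round-robin} dynamics the sellers move in a fixed cyclic order, each posting its lowest best response. By Lemma~\ref{lem:core} they can be made to evaluate a circuit over and over. This gives the next theorem, which is proved in Appendix~\ref{app:complexity}.

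\begin{theorem}\label{thm:pspace}
Given a simple graph, initial prices and an order, it is PSPACE-complete to decide whether round-robin dynamics converge. Moreover, for every $m$ there is an instance, with size and integer values polynomial in $m$, on which they converge only after at least $2^m-1$ passes through the order.
\end{theorem}

\section{The Quality of the Best Equilibrium}\label{sec:quality}

Corollary~\ref{cor:collapse} and Theorem~\ref{thm:dyn} show that the dynamics can be infinitely better than the best pure equilibrium. A large gap remains if sellers may randomize, even with the help of a correlating device. We return to the markets of Section~\ref{sec:three}.

\begin{theorem}\label{thm:gap}
Every correlated equilibrium of $\M_n$ has expected welfare at most $6\cdot(2/3)^{\lfloor n/5\rfloor}\OPT$. From any initial prices, the random-order dynamics have expected long-run average revenue $\Omega(\OPT/n)$.
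\end{theorem}

In an equilibrium, low prices must be unlikely enough that no seller wants to exploit them. In a cycle they are exploited, but they return at regular intervals. The proof is in Appendix~\ref{app:gap}.

\appendix

\section{Best Responses in the Core}\label{app:core}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
A core seller has at most $M$ edges, of which at most $\Delta$ lead to other core sellers. Note that $3\eta M<1$.

(a) The price $h-3\eta$ sells on $K$ anchor edges and earns more than $hK-1$. A price in $(2,h-1]$ earns at most $(h-1)(K+\Delta)\le hK-K+10\Delta=hK-1$. A price above $h$ sells only on edges inside the core, and earns at most $9\Delta<hK-1$.

(b) When both endpoints are low or high, the edge $X_aY_{ab}$ is sold exactly when $X_a$ is low, and the edge $Y_{ab}X_b$ is sold exactly when both endpoints are low.

Consider one of a seller's two price ranges, with right endpoint $c\in\{2,h\}$. Let $q$ count its anchor edges of value at least $c$, together with the core edges that are sold in that range. No price in the range sells on more than $q$ edges, and the price $c-3\eta$ sells on all $q$. So the best revenue in the range lies in $(cq-1,cq]$. The numbers $cq$ are integers, so if they differ between the two ranges, every best response is in the range with the larger one. They are as follows:
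\[
\begin{array}{c|c|c}
 & \text{low} & \text{high}\\ \hline
X_b & 11K+1-2\cdot|\{a: Y_{ab}\text{ is high}\}| & 11K\\
Y_{ab} & 7K+1+2\cdot\one\{X_a\text{ low}\}+2\cdot\one\{X_b\text{ low}\} & 7K+7\cdot\one\{X_a\text{ low}\}
\end{array}
\]
Comparing the two columns proves (b).

(c) In the better range, the price $c-\eta$ sells on all $q$ edges and earns more than $cq-1$. A lower price earns less. A higher price loses an anchor edge of value $c$, and earns at most $c(q-1)\le cq-2$.
\end{proof}

\section{Computational Complexity}\label{app:complexity}

\begin{proof}[Membership in NP for Corollary~\ref{cor:collapse}]
Given an equilibrium, record for each seller $i$ the order, with ties, of the numbers $0$, $p_i$ and $s_{ie}$ for $e\ni i$. This record determines which edges are sold, and whether the prices are non-malicious. Among the price vectors with this record, the equilibria are those satisfying
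\[
p_i\cdot|\{f\ni i:s_{if}\ge p_i\}|\ \ge\ s_{ie}\cdot|\{f\ni i:s_{if}\ge s_{ie}\}|\qquad\text{for all $i$ and $e\ni i$}.
\]
The cardinalities are fixed by the record. So we have a feasible system of strict and weak linear inequalities with rational coefficients. Such a system has a rational solution of polynomial size, which serves as a certificate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
All prices that occur are bounded, and their denominators divide the common denominator of the input. So the dynamics can be simulated in polynomial space until some state must have repeated.

For hardness we use the following problem: given a circuit $C:\{0,1\}^m\to\{0,1\}^m$ and a string $\xi$, is the sequence $\xi,C(\xi),C(C(\xi)),\dots$ eventually constant? It is PSPACE-hard. Indeed, for a polynomial-space machine that always halts, let $C$ advance the configuration by one step, fix accepting configurations, and send rejecting ones back to the initial configuration.

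Build an acyclic circuit of NOR gates with input vertices $\rho_1,\dots,\rho_m$ and output gates $o_1,\dots,o_m$, where $o_i$ computes the negation of the $i$-th bit of $C$. Add the arcs $(o_i,\rho_i)$, and call the resulting directed graph $\Gamma$. In $G(\Gamma)$, read a low $X$-seller as the bit $1$ and a high one as $0$. Start with the frame at $\eta$ and each core seller at $2-\eta$ or $h-\eta$, so that the inputs encode $\xi$. By Lemmas~\ref{lem:core} and~\ref{lem:frame}, the prices always keep this form.

To \emph{update} a vertex $b$, let the sellers $Y_{ab}$ of its incoming arcs move, and then let $X_b$ move. By Lemma~\ref{lem:core}, this sets the bit at $b$ to the NOR of the bits at its in-neighbors. The order updates the gates in topological order, then updates the inputs, and ends with the frame. Each seller appears in it once. A pass replaces the string $\xi'$ held by the inputs with $C(\xi')$, and all prices at the end of the pass are determined by $\xi'$. So the dynamics converge if and only if the sequence of strings is eventually constant.

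For the last statement, read strings as integers and take $\xi=0$ and $C(\xi')=\min\{\xi'+1,2^m-1\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

The total value of the buyers in the left market is $\int_0^\infty\D_L\le11$. The welfare in the right market is at most $\sum_lR_l\one\{y+z\le v_l\}$. Since $\sum_{l\le j}R_l\le3R_j$, we have $R_n\le\OPT\le3R_n+11\le4R_n$.

\subsection{Correlated Equilibria}

Fix a correlated equilibrium, and put
\[
\pi_j=\Pr[y\le v_j\text{ and }z\le v_j],\qquad Z_j=12+\sum_{l=j}^nR_l\pi_l .
\]
The expected welfare is at most $Z_1$, and $Z_{n+1}=12$. Let $u_{\rm mid}$ and $u_{\rm right}$ be the revenues of the middle and right sellers. For $2\le j\le n$ consider
\[
Q_j=\E\bigl[u_{\rm mid}\one\{y\le v_j\}+u_{\rm right}\one\{z\le v_j\}\bigr].
\]
Either seller could switch to $v_{j-1}-v_j$ whenever its own price is at most $v_j$. So \eqref{eq:climb} gives $Q_j\ge2(R_{j-1}-0.001)\pi_j$.

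For an upper bound, note that the left market contributes at most $11$. If $y+z>v_j$, the right market contributes at most $2v_jd_{j-1}\le0.002$. Otherwise it contributes at most $R_l$, where $l\ge j$ is the largest index with $y+z\le v_l$. Hence $Q_j\le11.002+\sum_{l\ge j}R_l\pi_l$. Combining the two bounds,
\[
\tfrac43(Z_j-Z_{j+1})=2R_{j-1}\pi_j\le Z_j ,
\]
and so $Z_j\le4Z_{j+1}$. Let $m=\lfloor n/5\rfloor$. Since $(3/2)^5>6$, we have $R_n\ge5\cdot6^m$. Therefore
\[
Z_1\le Z_{n+1-m}+\sum_{l\le n-m}R_l\le12\cdot4^m+3\cdot(2/3)^mR_n\le6\cdot(2/3)^mR_n ,
\]
which proves the first statement.

\subsection{The Dynamics}

Starting from any prices, divide time into \emph{rounds}, each of which ends as soon as all three sellers have moved in it. We claim that $y\le10$ at some moment in the first $2n$ rounds.

Suppose not. After the first round $x\le2$ at all times, by Lemma~\ref{lem:three}(b) and because the left seller posts zero when $y\ge2v_1$. By Lemma~\ref{lem:three}(c), after the second round $y$ always has a \emph{level}, namely the index $j\ge2$ with $v_j/2<y\le v_j$. Suppose that the right seller moves while the level is $j$. By Lemma~\ref{lem:three}(c,d) and induction on the moves, from then on $z>v_j$, the level is at most $j$, and each move of the middle seller results in a level of at most $j-1$. Consequently the level is at most $n-i$ from the end of round $2+2i$ onwards. For $i=n-1$ this is impossible, which proves the claim.

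A round has expected length $11/6$. By Markov's inequality, with probability at least $\frac12$ we have $y\le10$ at some time up to $8n$. Consider the first such time. With probability $(1-e^{-1})e^{-5}$, the right seller is the only one to move in the next unit of time, and nobody moves in the unit after that. By Lemma~\ref{lem:three}(a), the revenue throughout that second unit is then at least $R_n-0.01$.

The starting prices were arbitrary. So in every interval of length $8n+2$, the expected integral of the revenue is $\Omega(R_n)=\Omega(\OPT)$. This proves the second statement. \qed

\end{document}
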